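\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,\mathrm{d}x}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Oscillating needles and 2D Euler in Hardy spaces]{Oscillating needles and 2D Euler flows with vorticity in Hardy spaces}
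\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Buck and Modena on 2D Euler flows with prescribed energy and vorticity in the Hardy space $H^p(\R^2)$. The building blocks are thin rigid needles oscillating along their axes. The proof covers all $0<p<1$ and all continuous nonnegative energy profiles, and the solutions have compact support.
\end{abstract}

\maketitle

\section{Introduction}

This note is about the incompressible Euler equations in the plane,
\begin{equation}\label{euler}
\begin{cases}
\partial_t u+\dv(u\otimes u)+\nabla P=0,\\
\dv u=0,
\end{cases}
\qquad (t,x)\in[0,1]\times\R^2 .
\end{equation}
By a solution we mean a divergence-free field $u\in C([0,1],L^2(\R^2))$ for which the first equation holds when tested against divergence-free fields in $C_c^\infty((0,1)\times\R^2)$. Smooth solutions conserve energy and are determined by their initial data. One would like to know how much control of the vorticity $\curl u$ is compatible with the failure of these two properties.

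\subsection{Short literature overview}

Integrable and bounded vorticity gives uniqueness, by the theorem of Yudovich \cite{Yu}. For unbounded vorticity, Vishik \cite{Vi} proved non-uniqueness in the presence of a force, and the recent preprints \cite{Ch,Co,HQSZ} present unforced examples.

Flows with prescribed energy come from convex integration, which was brought to the Euler equations by De Lellis and Sz\'ekelyhidi \cite{DS09,DS13} and combined with intermittency by Buckmaster and Vicol \cite{BV}. Bru\`e and Colombo \cite{BC} used it to bound vorticities in the Lorentz space $L^{1,\infty}$. Buck and Modena \cite{BM1} then constructed solutions on $\R^2$ with any smooth energy profile $e:[0,1]\to[\frac12,1]$ and with $\curl u\in C_tH^p_x$, for $\frac23<p<1$. In \cite{BM2} they reached all $0<p<1$ and compact support, by adding further tools to their scheme. On the torus, Bru\`e, Colombo and Kumar \cite{BCK} obtained non-conservative solutions with vorticity in $C_tL^q_x$ for some $q>1$; prescribing the energy is not carried out there.

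\subsection{Our result}

We give a new proof of the main theorem of \cite{BM1}, in the following stronger form.

\begin{thm}[Main Theorem]\label{thm:main}
Let $0<p<1$ and let $B$ be an open ball contained in the unit ball of $\R^2$. For every continuous $e:[0,1]\to[0,\infty)$, the system \eqref{euler} has a solution $u\in C([0,1],L^2(\R^2))$ such that
\begin{enumerate}[(i)]
\item $\int_{\R^2}|u(t,x)|^2\dx=e(t)$ for all $t$,
\item $\curl u\in C([0,1],H^p(\R^2))$,
\item $u(t)$ vanishes outside $B$ for all $t$.
\end{enumerate}
If two such profiles $e_1,e_2$ agree on $[0,t_0]$, the corresponding solutions $u_1,u_2$ can be chosen to agree on $[0,t_0]$.
\end{thm}

\begin{cor}
For every $0<p<1$ there are two different solutions with the same initial datum, strictly decreasing energy, and vorticity in $C([0,1],H^p(\R^2))$.
\end{cor}

\begin{proof}
Take $e_1(t)=1-t/4$ and $e_2(t)=e_1(t)-t^2/4$, with $t_0=0$.
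\end{proof}

\begin{rem}
\begin{enumerate}
\item The curl in (ii) is the distributional one.
\item The energy of any solution in $C_tL^2_x$ is continuous and nonnegative, so the assumption on $e$ cannot be weakened.
\item Testing with fields that equal a rigid motion near $\overline B$ shows that linear and angular momentum are conserved. Hence the main theorem of \cite{BM2} follows too.
\end{enumerate}
\end{rem}

\subsection{Technical novelties}

As usual, the task is to find a perturbation $w$ for which $w\otimes w$ replaces a given stress $M\ge0$. We do this with two devices.

\subsubsection{Rigid needles}
Let a body with density $\Theta$ slide in a direction $\xi$ with displacement $\gamma(t)$. Its momentum $V=\dot\gamma\,\Theta\,\xi$ obeys Newton's law
\[
\partial_tV+\dv S=F,\qquad S=\dot\gamma^2\,\Theta\,\xi\otimes\xi,\qquad F=\ddot\gamma\,\Theta\,\xi .
\]
If $\Theta$ is nearly a characteristic function, then $S\approx V\otimes V$. If the body consists of thin needles parallel to $\xi$, then $V$ is nearly divergence-free. Finally, a needle of size $r$ and speed $1/r$ has energy of order one, while its vorticity tends to zero in $H^p$ as $r\to0$. This is where $p<1$ is needed.

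\subsubsection{Subtracting the average}
We let a cloud of needles oscillate with a small amplitude $\ell$, so that $\|F\|_{L^1}\lesssim1/\ell$. From Newton's law we subtract its mollification at a scale $\eps\ll\ell$:
\[
\partial_t(V-\rho_\eps*V)+\dv S=\dv(\rho_\eps*S)+(F-\rho_\eps*F).
\]
Up to a gradient, the last term is the divergence of a stress of size $\eps/\ell$. We use two clouds, a quarter of a period apart. Since $\cos^2+\sin^2=1$, we can then arrange that $\rho_\eps*S\approx M$ at every instant, and $w$ is just the Leray projection of $V-\rho_\eps*V$.

In contrast with \cite{BM1,BM2}, there is no time corrector, no iterated antidivergence or inverse Laplacian, no improved H\"older inequality and no system of exponents to be balanced against $p$. The construction has two free parameters and four error terms.

\subsubsection{Relation to earlier constructions}
The iteration on the Reynolds stress, and the linear system solved by the perturbations, go back to \cite{DS09,DS13}. Adding one rank-one piece at a time is an idea of Nash \cite{Na}. Thin profiles travelling along their axis are the intermittent jets of \cite{BCV}, which are used in the plane in \cite{BC,BM1} and with variable speed in \cite{CL}. The closest precedent for our mechanism is \cite{BCK}. There a concentrated dipole moves with variable speed, the resulting source term is exchanged for a spread-out one, and its time average cancels the error, with the help of a time corrector. Keeping supports compact by means of an approximate inverse Laplacian is done in \cite{BM2}; we use the classical parametrix for this. Energy profiles that may vanish were treated in three dimensions by Isett and Oh \cite{IO}.

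\subsection{Notation}
\begin{itemize}
\item $B_s(z)$ is the open ball of radius $s$ around $z$, and $B_s=B_s(0)$.
\item $|A|$ is the operator norm of a $2\times2$ matrix, so $|\tr A|\le2|A|$.
\item $\|\cdot\|_s$ is the norm of $L^s(\R^2)$. For functions that also depend on $t\in[0,1]$, the symbols $\|\cdot\|_s$ and $\|\cdot\|_{H^p}$ include the supremum over $t$.
\item $\PP$ is the Leray projector, the orthogonal projection of $L^2(\R^2;\R^2)$ onto divergence-free fields.
\item The exponent $p\in(0,1)$ is fixed, and all constants may depend on it.
\end{itemize}

\section{Preliminaries}

\begin{dfn}[Hardy space]
Fix a radial $\Psi\in C_c^\infty(B_1)$ with $\int\Psi=1$, and let $\Psi_\zeta=\zeta^{-2}\Psi(\cdot/\zeta)$. The space $H^p(\R^2)$ consists of the $f\in\mathcal S'(\R^2)$ for which
\[
\|f\|_{H^p}^p=\int_{\R^2}(m_\Psi f)^p\dx<\infty,\qquad m_\Psi f=\sup_{\zeta>0}|\Psi_\zeta*f| .
\]
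\end{dfn}

We use only the following standard facts \cite[Chapter III]{St}: the space does not depend on $\Psi$, it is complete for the metric $\|f-g\|^p_{H^p}$, and it embeds continuously in $\mathcal S'$.

Fix an integer $N\ge1$ with $(N+5)p>2$. Let $\Gamma$ have compact support in $B_1$, differ from $\frac1{2\pi}\log|x|$ by a smooth function, and be orthogonal to all polynomials of degree less than $N$. To obtain it, cut off the logarithm and subtract a bump function times a suitable polynomial. Then $\Gamma\in W^{1,1}$ and $\Delta\Gamma=\delta-\rho$, where $\delta$ is the Dirac mass, $\rho\in C_c^\infty(B_1)$ and $\int\rho=1$. For $0<\eps\le1$ put $\Gamma_\eps=\Gamma(\cdot/\eps)$ and $\rho_\eps=\eps^{-2}\rho(\cdot/\eps)$. For $f\in C_c^\infty(\R^2;\R^2)$ define
\[
\psi=\Gamma_\eps*f,\qquad \PP_\eps f=\Delta\psi-\nabla\dv\psi,\qquad \RR_\eps f=\nabla\psi+(\nabla\psi)^T .
\]

\begin{lemma}[Local projector and antidivergence]\label{lem:local}
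The functions $\PP_\eps f$ and $\RR_\eps f$ are smooth and supported in the $\eps$-neighbourhood of $\supp f$. Moreover:
\begin{enumerate}[(i)]
\item $\PP_\eps f$ and $\dv\RR_\eps f$ both equal $f-\rho_\eps*f$ up to gradients of smooth functions;
\item $\dv\PP_\eps f=0$ and $\|\PP_\eps f-\PP f\|_2\le C\eps^{-1}\|f\|_1$;
\item $\int\RR_\eps f\dx=0$ and $\|\RR_\eps f\|_1\le C\eps\|f\|_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\psi\in C^\infty_c$, $\Delta\psi=f-\rho_\eps*f$ and $\dv\RR_\eps f=\Delta\psi+\nabla\dv\psi$, which gives (i). The field $\PP_\eps f$ is divergence-free, so it equals $\PP(f-\rho_\eps*f)$. The estimates follow from Young's inequality, since $\|\rho_\eps\|_2=C\eps^{-1}$ and $\|\nabla\Gamma_\eps\|_1=C\eps$.
\end{proof}

Since $p<1$, we can fix $\alpha\in(2,3)$ with $\alpha p<2$. The next lemma is a variant of the usual estimate for atoms.

\begin{lemma}[Estimate in Hardy space]\label{lem:hardy}
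If $f\in C_c^\infty(\R^2;\R^2)$ vanishes outside a ball $B_s(z)\subset B_1$, then
\[
\|\curl\PP_\eps f\|_{H^p}\le C_\eps\,s^\alpha\,\|\nabla f\|_\infty .
\]
\end{lemma}

\begin{proof}
Assume $\|\nabla f\|_\infty=1$, so that $\|f\|_1\le Cs^3$. We use the two expressions
\[
\curl\PP_\eps f=\curl f-\curl(\rho_\eps*f)=\curl\Delta\psi .
\]
On $B_4$ we use the first. Everywhere $|\Psi_\zeta*\curl f|\le C\min\{1,\zeta^{-3}s^3\}$. If $|x-z|\ge2s$, this convolution vanishes at $x$ unless $\zeta\ge|x-z|/2$. Therefore
\[
m_\Psi(\curl f)(x)\le C\min\{1,s^3|x-z|^{-3}\}\le Cs^\alpha|x-z|^{-\alpha}.
\]
Also $m_\Psi(\curl(\rho_\eps*f))\le C\|\nabla\rho_\eps\|_\infty\|f\|_1\le C_\eps s^3$.

For $|x|\ge4$ we use the second expression. The function $\psi$ is supported in $B_2$, is orthogonal to polynomials of degree less than $N$, and satisfies $\|\psi\|_1\le Cs^3$. Thus $\Psi_\zeta*\curl\Delta\psi$ vanishes at $x$ unless $\zeta\ge|x|/2$. Moving the three derivatives onto $\Psi_\zeta$ and subtracting a Taylor polynomial of degree $N-1$ gives
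\[
m_\Psi(\curl\Delta\psi)(x)\le C\sup_{\zeta\ge|x|/2}\|\nabla^{N+3}\Psi_\zeta\|_\infty\|\psi\|_1\le Cs^3|x|^{-N-5}.
\]
As $\alpha p<2<(N+5)p$, the $p$-th powers of these bounds are integrable on the respective regions. Since $s^3\le s^\alpha$, the claim follows.
\end{proof}

\section{Main Proposition}

Let $J\subset[0,1]$ be relatively open, let $B\subset B_1$ be an open ball, and put $D=J\times B$.

\begin{dfn}[Perturbation]\label{def:pert}
A \emph{perturbation in $D$} consists of a smooth vector field $w$ and a smooth symmetric matrix field $T$ on $[0,1]\times\R^2$, both vanishing outside $D$, such that $\curl w\in C([0,1],H^p(\R^2))$ and
\[
\partial_tw+\dv T=\nabla q,\qquad\dv w=0,\qquad\int_{\R^2}T(t,x)\dx=0
\]
for some smooth $q$ and all $t$. Its \emph{defect} with respect to a matrix field $M\in C_tL^1_x$ is
\[
\EE(M;w,T)=\|w\otimes w-M-T\|_1+\|w\|_1+\|\curl w\|^p_{H^p}.
\]
\end{dfn}

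\begin{prop}[Main Proposition]\label{prop:main}
Let $M$ be a continuous field of symmetric positive semidefinite matrices on $[0,1]\times\R^2$ that vanishes outside $D$. For every $\eta>0$ there is a perturbation $(w,T)$ in $D$ with $\EE(M;w,T)\le\eta$.
\end{prop}

\begin{proof}[Proof of the Main Theorem assuming Proposition \ref{prop:main}]
For $n\geq0$ set
\[
\delta_n=2^{-n}(1+\max e),\qquad E_n=(e-\delta_n)_+,\qquad d_n=E_{n+1}-E_n,\qquad J_n=\{e>\delta_{n+1}\}.
\]
Then $0\le d_n\le\delta_{n+1}$. Outside $J_n$ we have $d_n=0$, and on $J_n$ we have $d_{n+1}=\delta_{n+2}$.

We construct smooth divergence-free fields $u_n$ and continuous symmetric matrix fields $R_n$, vanishing for $x\notin B$, such that
\begin{equation}\label{reynolds}
\partial_tu_n+\dv(u_n\otimes u_n+R_n)=0\quad\text{when tested against divergence-free fields,}
\end{equation}
and, for all $t$,
\begin{equation}\label{induction}
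\int\big(|u_n|^2+\tr R_n\big)\dx=E_n(t),\qquad2\int|R_n|\dx\le d_n(t).
\end{equation}
Since $E_0=0$, we can start from $u_0=0$ and $R_0=0$.

\emph{Inductive step.} Fix $\sigma\in C_c(B)$ with $\sigma\ge0$ and $\int\sigma=1$, and put
\[
M=R_n+\Big[\,|R_n|+\Big(\tfrac12d_n(t)-\int|R_n|\dx\Big)\sigma(x)\Big]\mathrm{Id}.
\]
By \eqref{induction}, $M$ is positive semidefinite and vanishes outside $J_n\times B$. It is continuous, and
\begin{equation}\label{trace}
\int\tr M\dx=\int\tr R_n\dx+d_n\le2d_n .
\end{equation}
Apply Proposition \ref{prop:main} with $D=J_n\times B$ and $2\eta(1+2\|u_n\|_\infty)=\delta_{n+2}$, and define
\[
u_{n+1}=u_n+w,\qquad R_{n+1}=M+T-w\otimes w-u_n\otimes w-w\otimes u_n .
\]
Then $u_{n+1}\otimes u_{n+1}+R_{n+1}=u_n\otimes u_n+M+T$. Since $M-R_n$ is a multiple of the identity, \eqref{reynolds} holds for $n+1$. Integrating the trace and using \eqref{trace} and $\int T\dx=0$ gives the first part of \eqref{induction}. The second part holds because $R_{n+1}(t)=0$ for $t\notin J_n$, while for $t\in J_n$
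\[
2\int|R_{n+1}|\dx\le2\eta(1+2\|u_n\|_\infty)=\delta_{n+2}=d_{n+1}(t).
\]

\emph{Convergence.} At step $n$ we have $\|\curl w\|_{H^p}^p\le\eta\le\delta_n$ and
\[
\int|w|^2\dx=\int\tr(w\otimes w-M-T)\dx+\int\tr M\dx\le2\eta+2d_n\le2\delta_n .
\]
Thus $u_n$ converges to some $u$ in $C_tL^2_x$, and $\curl u_n$ converges in $C_tH^p_x$. The latter limit is $\curl u$, because $L^2$ and $H^p$ both embed continuously in $\mathcal S'$. Moreover $\|R_n\|_1\to0$ and $E_n\to e$. Passing to the limit in \eqref{reynolds} and \eqref{induction}, we find that $u$ is a solution with (i)--(iii).

\emph{Two profiles.} Let $e_0=\min\{e_1,e_2\}$ and choose disjoint balls $B',B''\subset B$. By what we have proved, there are a solution $v_0$ in $B'$ with energy $e_0$ and solutions $v_1,v_2$ in $B''$ with energies $e_1-e_0$ and $e_2-e_0$. Since the balls are disjoint, $u_i=v_0+v_i$ is a solution with energy $e_i$ that satisfies (ii) and (iii). On $[0,t_0]$ both $v_1$ and $v_2$ have zero energy, so $u_1=u_2=v_0$ there.
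\end{proof}

\section{The building blocks}

In Sections 4--6 we prove Proposition \ref{prop:main} for an \emph{elementary stress}, by which we mean
\begin{equation}\label{elementary}
M(t,x)=a(t)^2\,\one_Q(x)\,\xi\otimes\xi,\qquad\supp a\times Q\subset D,
\end{equation}
where $a\in C^\infty([0,1])$, $Q$ is a closed square of any orientation and $|\xi|=1$. After a rotation about the origin we may assume $\xi=(1,0)$.

\begin{lemma}[The needle]\label{lem:needle}
For every $\beta>0$ there is $\phi\in C_c^\infty(\{x_2>0\})$ with
\[
0\le\phi\le1,\qquad\int\phi\dx=1,\qquad\|\phi-\phi^2\|_1\le\beta,\qquad\|\PP(\phi\,\xi)-\phi\,\xi\|_2\le\beta .
\]
\end{lemma}

\begin{proof}
A fine mollification $\phi_0$ of the characteristic function of $[1,2]^2$, by a nonnegative kernel, has all the properties but the last. So does $\phi(x)=\phi_0(\theta x_1,x_2/\theta)$ for every $\theta>0$. By Plancherel's theorem and dominated convergence,
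\[
\|\PP(\phi\,\xi)-\phi\,\xi\|_2^2=\int\frac{k_1^2}{|k|^2}|\hat\phi(k)|^2\,\mathrm dk=\int\frac{\theta^4k_1^2}{\theta^4k_1^2+k_2^2}|\hat\phi_0(k)|^2\,\mathrm dk\longrightarrow0\qquad\text{as }\theta\to0.\qedhere
\]
\end{proof}

The parameters are chosen in the following order.
\begin{center}
\begin{tabular}{l|l}
Parameter & Role\\ \hline
$\ell\in(0,1)$ & amplitude of the oscillation\\
$\eps=\ell^2$ & scale of the mollification\\
$h=\ell^3$ & spacing of the needles\\
$\beta=\ell^4$ & accuracy in Lemma \ref{lem:needle}, which determines $\phi$\\
$r$ & concentration, with $0<r\le\ell^3$ and $r\supp\phi\subset B_{1/2}$
\end{tabular}
\end{center}
From now on, constants $C$ may depend on $a$ and $Q$ but not on $\ell$, $\phi$ or $r$. Constants $C_\ell$ may also depend on $\ell$ and $\phi$.

The two clouds move according to
\[
\gamma_+(t)=\ell\,a(t)\sin\frac t{\ell r},\qquad\gamma_-(t)=\ell\,a(t)\cos\frac t{\ell r}.
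\]
Differentiating, we get
\begin{equation}\label{gamma}
|\gamma_\pm|\le C\ell,\qquad|\dot\gamma_\pm|\le\frac Cr,\qquad|\ddot\gamma_\pm|\le\frac C{\ell r^2},\qquad r^2(\dot\gamma_+^2+\dot\gamma_-^2)=a^2+r^2\ell^2\dot a^2 .
\end{equation}
Let $Z=Q\cap h\Z^2$, so that $\#Z\le9h^{-2}$. The needles and the clouds are
\[
\phi_z^\pm(t,x)=\phi\Big(\pm\frac{x-z-\gamma_\pm(t)\xi}{hr}\Big),\qquad\Theta_\pm=\sum_{z\in Z}\phi_z^\pm .
\]
Each needle has integral $h^2r^2$, hence
\begin{equation}\label{mass}
\|\Theta_\pm\|_1\le9r^2 .
\end{equation}
At each time, all needles have pairwise disjoint supports. Indeed, those of one cloud lie in the disjoint balls $B_{h/2}(z+\gamma_\pm\xi)$. Moreover, $\Theta_+$ is supported where $x_2\in h\Z+(0,\frac h2)$, and $\Theta_-$ where $x_2\in h\Z-(0,\frac h2)$.

\section{The perturbations}

The momentum, the momentum flux and the force of the two clouds are
\[
V=\sum_\pm\dot\gamma_\pm\Theta_\pm\,\xi,\qquad S=\sum_\pm\dot\gamma_\pm^2\Theta_\pm\,\xi\otimes\xi,\qquad F=\sum_\pm\ddot\gamma_\pm\Theta_\pm\,\xi .
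\]
Since $\partial_t\Theta_\pm=-\dot\gamma_\pm\partial_1\Theta_\pm$, they satisfy
\begin{equation}\label{newton}
\partial_tV+\dv S=F .
\end{equation}
We define
\[
w=\PP_\eps V,\qquad T=S-\rho_\eps*S-\RR_\eps F .
\]

\begin{lemma}\label{lem:pert}
If $\ell$ is small enough, $(w,T)$ is a perturbation in $D$.
\end{lemma}

\begin{proof}
The fields $V,S,F,w,T$ are smooth. They vanish unless $t\in\supp a$ and $\operatorname{dist}(x,Q)\le C\ell$, so they vanish outside $D$ when $\ell$ is small. Lemma \ref{lem:local} and $\int\rho_\eps=1$ give $\dv w=0$ and $\int T\dx=0$. By Lemma \ref{lem:local}(i), $\partial_tw+\dv T$ equals $G-\rho_\eps*G$ up to a gradient, where $G=\partial_tV+\dv S-F$. By \eqref{newton}, $G=0$. Finally, Lemma \ref{lem:hardy} for the ball $B_1$, applied to $V(t)$ and to $V(t)-V(t')$, shows that $\curl w\in C_tH^p_x$.
\end{proof}

\section{Estimates of the perturbations and of the new error}

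We assume that $\ell$ is as small as Lemma \ref{lem:pert} requires.

\begin{lemma}[Estimate of $w$]\label{lem:w}
We have $\|V\|_2\le C$, $\|w-V\|_2\le C\ell$ and $\|w\|_1\le C\ell$.
\end{lemma}

\begin{proof}
By \eqref{gamma}, \eqref{mass} and $0\le\Theta_\pm\le1$, we have $\|V\|_2\le C$ and $\|V\|_1\le Cr$. The projector $\PP$ commutes with translations, dilations and $x\mapsto-x$. So by Lemma \ref{lem:needle}, each needle contributes at most $|\dot\gamma_\pm|\,hr\beta\le Ch\beta$ to $\|\PP V-V\|_2$. With Lemma \ref{lem:local}(ii),
\[
\|w-V\|_2\le\|\PP_\eps V-\PP V\|_2+\|\PP V-V\|_2\le C\,\frac r\eps+C\,\frac\beta h\le C\ell .
\]
As $w-V$ is supported in $B_1$, also $\|w\|_1\le\|V\|_1+C\|w-V\|_2\le C\ell$.
\end{proof}

\begin{lemma}[Estimate of the curl]\label{lem:curl}
We have $\|\curl w\|_{H^p}\le C_\ell\,r^{\alpha-2}$.
\end{lemma}

\begin{proof}
The field $V(t)$ is the sum of the $2\#Z\le C_\ell$ fields $\dot\gamma_\pm\phi_z^\pm\xi$. Each of them vanishes outside a ball in $B_1$ of radius at most $C_\ell r$, and has gradient at most $C_\ell r^{-2}$. Apply Lemma \ref{lem:hardy} to each and use the subadditivity of $\|\cdot\|_{H^p}^p$.
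\end{proof}

\begin{lemma}[Estimate of the new error]\label{lem:error}
We have $\|w\otimes w-M-T\|_1\le C\ell$.
\end{lemma}

\begin{proof}
By the definition of $T$,
\[
w\otimes w-M-T=(w\otimes w-V\otimes V)+(V\otimes V-S)+\RR_\eps F+(\rho_\eps*S-M).
\]
The first term is at most $(\|w\|_2+\|V\|_2)\|w-V\|_2\le C\ell$ in $L^1$, by Lemma \ref{lem:w}. For the second, the needles are disjoint, so Lemma \ref{lem:needle} gives
\[
\|V\otimes V-S\|_1\le\sum_\pm\sum_{z\in Z}\big\|\dot\gamma_\pm^2\big(\phi_z^\pm-(\phi_z^\pm)^2\big)\big\|_1\le Cr^{-2}\cdot\#Z\cdot h^2r^2\beta\le C\ell .
\]
For the third, Lemma \ref{lem:local}(iii), \eqref{gamma} and \eqref{mass} give
\[
\|\RR_\eps F\|_1\le C\eps\|F\|_1\le C\eps/\ell=C\ell .
\]
By the identity in \eqref{gamma}, the fourth term is
\[
\rho_\eps*S-M=\Big[\sum_\pm(r\dot\gamma_\pm)^2\big(r^{-2}\rho_\eps*\Theta_\pm-\one_Q\big)+r^2\ell^2\dot a^2\one_Q\Big]\xi\otimes\xi .
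\]
It therefore remains to show that $\|r^{-2}\rho_\eps*\Theta_\pm-\one_Q\|_1\le C\ell$.

Fix a time and a sign. Let $Q_z=z+\gamma_\pm\xi+[-\frac h2,\frac h2]^2$ and $U=\bigcup_{z\in Z}Q_z$, and put $g_z=r^{-2}\phi_z^\pm-\one_{Q_z}$. Then
\[
r^{-2}\rho_\eps*\Theta_\pm-\one_Q=\sum_{z\in Z}\rho_\eps*g_z+(\rho_\eps*\one_U-\one_Q).
\]
Each $g_z$ has mean zero, is supported in a ball of radius $h$, and satisfies $\|g_z\|_1\le2h^2$. Hence $\|\rho_\eps*g_z\|_1\le2h^3\|\nabla\rho_\eps\|_1$, and the sum over $z$ has $L^1$ norm at most $Ch/\eps=C\ell$. The last bracket is bounded by $C$ and vanishes outside the $C\ell$-neighbourhood of $\partial Q$. So its $L^1$ norm is also at most $C\ell$.
\end{proof}

\section{Proof of the main proposition}

Call $M\in C_tL^1_x$ \emph{attainable} if the infimum of $\EE(M;w,T)$ over all perturbations in $D$ is zero.

\emph{Elementary stresses are attainable.} For $M$ as in \eqref{elementary}, Lemmas \ref{lem:pert} and \ref{lem:w}--\ref{lem:error} give a perturbation with
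\[
\EE(M;w,T)\le C\ell+C_\ell\,r^{(\alpha-2)p}.
\]
Since $\alpha>2$, this is as small as we wish if we choose first $\ell$ and then $r$.

\emph{Sums and limits of attainable stresses are attainable.} The sum of two perturbations is a perturbation, and
\[
\EE(M_1+M_2;w_1+w_2,T_1+T_2)\le\EE(M_1;w_1,T_1)+(1+2\|w_1\|_\infty)\,\EE(M_2;w_2,T_2),
\]
because the cross terms are bounded by $2\|w_1\|_\infty\|w_2\|_1$. So we may choose first $(w_1,T_1)$ and then $(w_2,T_2)$. Limits in $C_tL^1_x$ are covered by $\EE(M;w,T)\le\EE(M';w,T)+\|M-M'\|_1$.

\emph{Approximation.} Let $M$ be as in Proposition \ref{prop:main}, and let $\tau>0$. Tile the plane by closed squares $Q$ of side $\tau$. Take finitely many $\chi_i\in C^\infty([0,1])$ with $\sum_i\chi_i^2=1$ and supports of diameter at most $\tau$. Let $M_{i,Q}$ be the value of $M$ at a point of $\supp\chi_i\times Q$, chosen outside $D$ whenever possible, and put
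\[
M^\tau(t,x)=\sum_{i,Q}\chi_i(t)^2\,\one_Q(x)\,M_{i,Q}.
\]
Only terms with $\supp\chi_i\times Q\subset D$ can be nonzero, and there are finitely many of them. By the spectral theorem, each is a sum of two elementary stresses. Hence $M^\tau$ is attainable. Since $M$ is uniformly continuous and both fields vanish for $x\notin B$, we have $\|M^\tau-M\|_1\to0$ as $\tau\to0$. Thus $M$ is attainable. This proves Proposition \ref{prop:main}, and with it Theorem \ref{thm:main}.\qed

\end{document}
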